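\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\tri}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vr}{\varepsilon}

\begin{document}

\title{Almost transitive $C_0(X)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawamura and Rambla showed that the complex space $C_0(X)$ is almost transitive when $X$ is the pseudo-arc with a point removed. This was expected to be the only separable example with more than one point. We prove that every separable algebra $C_0(X)$ without nonzero idempotents embeds into a separable almost transitive algebra $C_0(Y)$. As an application, there are continuum many separable examples, and none of them contains all the others. We also show that a lattice norm on $C_0(X)$ which is almost transitive on the positive cone must be a weighted supremum norm with a continuous weight. Finally, we give a noncommutative $C^*$-algebra with an almost transitive norm.
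\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns spaces of continuous functions with very large groups of isometries. All isometries are assumed to be linear and surjective. A Banach space is \emph{almost transitive} if, for any unit vectors $x,y$ and any $\vr>0$, there is an isometry $T$ with $\|Tx-y\|<\vr$. It is \emph{transitive} if one can always achieve $Tx=y$. A Banach lattice is \emph{positively almost transitive} if the first condition holds for positive $x,y$, with $T$ a lattice isometry.

Oikhberg and Tursi \cite{OT} showed that a closed, locally equicontinuous group of lattice isometries of $C_0(X)$ becomes the full group of lattice isometries after a renorming, provided that its orbits in $X$ are nowhere dense. Almost transitive groups lie at the opposite extreme. Such a group determines its invariant norm up to a constant, so renorming is of no help (compare \cite{FR}). The problem is then to find the spaces on which these groups act. This is the form that Mazur's rotation problem takes for $C_0(X)$; see \cite{BR,CFR} for surveys.

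We call a locally compact Hausdorff space $X$ with more than one point a \emph{Wood space} if $C_0(X,\C)$, with the supremum norm, is almost transitive. Wood \cite{Wood} conjectured that no such spaces exist. Greim and Rajagopalan \cite{GR} proved the analogue of this conjecture for real scalars, and Cabello S\'anchez \cite{Cab} obtained topological restrictions in the complex case. The conjecture was refuted by Kawamura \cite{Kaw} and Rambla \cite{Ram}: the pseudo-arc with one point removed, which we denote by $P_*$, is a Wood space. Nonmetrizable examples arise from ultrapowers, and another one was found by Boro\'nski and Smith \cite{BS}, who also tested the pseudo-circle, with a negative result.

To our knowledge, $P_*$ has remained the only Polish Wood space. The survey \cite[Section 1.5]{CFR} records the expectation that there are no others. Our main result shows that, on the contrary, Polish Wood spaces are as plentiful as the obvious obstruction allows. By an \emph{embedding} of one algebra $C_0(X,\C)$ into another we mean an injective $*$-homomorphism. Such a map also preserves the norm and the lattice operations.

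\begin{theorem}\label{t:main}
For a nonempty locally compact Polish space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has no nonempty compact open subset.
\item $C_0(X,\C)$ embeds into $C_0(Y,\C)$ for some Polish Wood space $Y$.
\end{enumerate}
Moreover, suppose that (1) holds and that a countable group $\Gamma$ acts on $X$ by homeomorphisms. Then $Y$ can be chosen so that $\Gamma$ acts on $Y$ and the embedding is equivariant.
\end{theorem}

The pseudo-arc does retain a special role, as the smallest example.

\begin{theorem}\label{t:many}
\leavevmode
\begin{enumerate}
\item There are exactly $2^{\aleph_0}$ Polish Wood spaces up to homeomorphism. Equivalently, there are $2^{\aleph_0}$ separable almost transitive spaces $C_0(Y,\C)$ up to isometry.
\item For any family $\mathcal Y$ of fewer than $2^{\aleph_0}$ Polish Wood spaces, there is a Polish Wood space $Z$ such that $C_0(Z,\C)$ does not embed into $C_0(Y,\C)$ for any $Y\in\mathcal Y$.
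\item $C_0(P_*,\C)$ embeds into $C_0(Y,\C)$ for every Polish Wood space $Y$.
\end{enumerate}
\end{theorem}

Mazur's problem is usually split into an isomorphic part, which asks whether the space is unique, and an isometric part, which asks whether the norm is \cite[Problems 1.1 and 1.2]{CFR}. Theorem \ref{t:many} gives a negative answer to the analogue of the first question for almost transitive $C_0$-lattices. The analogue of the second question has a positive answer.

\begin{theorem}\label{t:rigid}
Let $X$ be a locally compact Polish space, and let $\tri{\cdot}$ be an equivalent lattice norm on $C_0(X,\R)$ which is positively almost transitive. Then there is a continuous function $w$ on $X$, bounded above and away from $0$, such that $\tri{x}=\|wx\|_\infty$ for all $x$.
\end{theorem}

Wood's problem has also been considered for general $C^*$-algebras; see \cite{BR}. We are not aware of an earlier noncommutative example.

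\begin{theorem}\label{t:noncomm}
There is a separable, nuclear, noncommutative $C^*$-algebra which is almost transitive as a Banach space.
\end{theorem}

We do not settle Mazur's problem itself. The spaces above are separable and not smooth, and hence they are not transitive.

Section \ref{s:basics} contains the topological facts we need, chiefly a lemma on fiber products of continua over an interval. Theorem \ref{t:main} is proved in Sections \ref{s:extensions} and \ref{s:limit}. The plan of adjoining isometries one at a time goes back to Lusky \cite{Lusky}; here the point is to keep the underlying compact space connected while doing so. Theorem \ref{t:many} is deduced in Section \ref{s:applications}. Theorems \ref{t:rigid} and \ref{t:noncomm} are proved in Sections \ref{s:renormings} and \ref{s:noncomm}, which are independent of the rest.

Throughout, a \emph{continuum} is a nonempty compact connected metrizable space, $\T$ is the unit circle, and $\alpha X=X\cup\{\infty\}$ is the one-point compactification of $X$.

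\section{Topological basics}\label{s:basics}

We use the following standard facts, all of which can be found in \cite{Nadler}.
\begin{itemize}
\item An inverse limit of a sequence of continua is a continuum.
\item The subcontinua of a compact metric space form a compact set in the Hausdorff metric.
\item (Cut wire theorem.) Let $F_0,F_1$ be closed subsets of a compact metric space $Z$. If no component of $Z$ meets both, then $Z$ is a disjoint union of closed sets $Z_0\supset F_0$ and $Z_1\supset F_1$.
\item (Boundary bumping.) If $F$ is a nonempty proper closed subset of a continuum, then every component of $F$ meets the boundary of $F$.
\end{itemize}

By the Banach--Stone theorem, the isometries of $C_0(X,\C)$ are the maps $x\mapsto u\cdot(x\circ\phi)$, where $\phi$ is a homeomorphism of $X$ and $u:X\to\T$ is continuous. Let
$$S^+(X)=\{f\in C_0(X,\R): f\ge0,\ \|f\|_\infty=1\}.$$
Taking moduli, we see that a Wood space $X$ has the following property:
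\begin{equation}\label{e:positive}
\inf_\phi\|f\circ\phi-g\|_\infty=0\qquad\text{for all } f,g\in S^+(X).
\end{equation}
In other words, $C_0(X,\R)$ is positively almost transitive.

For a nonempty locally compact Polish space $X$, the following three conditions are clearly equivalent: $X$ has no nonempty compact open subset; $C_0(X,\C)$ has no nonzero idempotent; $\alpha X$ is a continuum.

\begin{lemma}\label{l:idempotent}
If $Y$ is a Wood space, then $C_0(Y,\C)$ has no nonzero idempotent.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{e:positive}, every element of $S^+(Y)$ is a uniform limit of $\{0,1\}$-valued functions, and so is $\{0,1\}$-valued. However, $Y$ has at least two points, so some element of $S^+(Y)$ takes the value $1/2$.
\end{proof}

The next lemma is classical. We include its short proof.

\begin{lemma}\label{l:square}
Suppose $H:[0,1]^2\to\R$ is continuous, and $H(s,0)\ge0\ge H(s,1)$ for every $s$. Then the zero set of $H$ contains a continuum which meets both $L=\{0\}\times[0,1]$ and $R=\{1\}\times[0,1]$.
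\end{lemma}

\begin{proof}
If not, the cut wire theorem splits the zero set into disjoint closed sets $Z_0$ and $Z_1$, with $Z_0\cap R=Z_1\cap L=\emptyset$. Find a continuous function $\eta$ on the square which equals $-1$ on $Z_0\cup L$ and $1$ on $Z_1\cup R$. Then $\eta$ and $H$ have no common zero. This contradicts the Poincar\'e--Miranda theorem.
\end{proof}

The following proposition is a version, for arbitrary continua, of the mountain climbing theorem \cite{Whi}. It is essential that the base points lie over an endpoint of the interval.

\begin{proposition}\label{p:climb}
Let $A,B$ be continua, and let $\varphi:A\to[0,1]$ and $\psi:B\to[0,1]$ be continuous. Suppose that $\varphi(a_0)=\psi(b_0)=0$, and that $\psi$ attains the value $1$. Then the component of $(a_0,b_0)$ in
$$Z=\{(a,b)\in A\times B:\varphi(a)=\psi(b)\}$$
projects onto $A$.
\end{proposition}

\begin{proof}
Fix $a_1\in A$, and pick $b_1\in B$ with $\psi(b_1)=1$. Embed $A$ and $B$ into the Hilbert cube $Q$, viewed as a compact convex subset of $\ell_2$. Extend $\varphi$ and $\psi$ to continuous maps $Q\to[0,1]$.

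For each $n$, the open $1/n$-neighborhood of $A$ in $Q$ is connected and locally path connected. It therefore contains a path $\sigma_n:[0,1]\to Q$ from $a_0$ to $a_1$. Likewise, there is a path $\tau_n$ from $b_0$ to $b_1$ in the $1/n$-neighborhood of $B$. Put
$$H_n(s,t)=\varphi(\sigma_n(s))-\Big(1-\frac1n\Big)\psi(\tau_n(t))-\frac tn .$$
Then $H_n(s,0)\ge0\ge H_n(s,1)$ for all $s$. By Lemma \ref{l:square}, $H_n$ vanishes on a continuum $C_n$ which meets both vertical sides of the square. Since $H_n(0,t)<0$ for $t>0$, we have $(0,0)\in C_n$.

Let $D_n=\{(\sigma_n(s),\tau_n(t)):(s,t)\in C_n\}$. This continuum contains $(a_0,b_0)$ and meets $\{a_1\}\times Q$. Each $(a,b)\in D_n$ satisfies
$$d(a,A)<1/n,\qquad d(b,B)<1/n,\qquad |\varphi(a)-\psi(b)|\le 1/n .$$
A subsequence of $(D_n)$ converges in the Hausdorff metric to a continuum $D$. Then $D\subset Z$, $(a_0,b_0)\in D$, and $D$ meets $\{a_1\}\times B$.
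\end{proof}

\section{Proof of Theorem \ref{t:main}: two extension lemmas}\label{s:extensions}

A \emph{system} is a triple $(K,o,\Gamma)$, where $K$ is a continuum, $o\in K$, and $\Gamma$ is a countable group acting on $K$ by homeomorphisms which fix $o$. An \emph{extension} of this system consists of a system $(K',o',\Gamma')$ with $\Gamma\subset\Gamma'$, together with a $\Gamma$-equivariant continuous surjection $\pi:K'\to K$ such that $\pi(o')=o$. An extension of an extension is again an extension.

Our first lemma makes two given positive functions conjugate.

\begin{lemma}\label{l:conjugate}
Let $(K,o,\Gamma)$ be a system. Suppose that $f,g:K\to[0,1]$ are continuous, vanish at $o$, and attain the value $1$. Then there are an extension $\pi:(K',o',\Gamma')\to(K,o,\Gamma)$ and an element $\tau\in\Gamma'$ such that $f\circ\pi\circ\tau=g\circ\pi$.
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma*\langle\tau\rangle$ be the free product of $\Gamma$ with an infinite cyclic group. Let $Z\subset K^{\Gamma'}$ consist of all $\omega$ such that
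\begin{align}
\omega(\sigma\gamma)&=\sigma\,\omega(\gamma)&&(\sigma\in\Gamma,\ \gamma\in\Gamma'),\label{e:induced}\\
f(\omega(\tau\gamma))&=g(\omega(\gamma))&&(\gamma\in\Gamma').\label{e:edge}
\end{align}
The space $Z$ is compact and metrizable. The group $\Gamma'$ acts on it by $(\delta\omega)(\gamma)=\omega(\gamma\delta)$. The constant function $o'$ with value $o$ belongs to $Z$, and is fixed by $\Gamma'$. Hence the component $K'$ of $o'$ in $Z$ is $\Gamma'$-invariant, and $(K',o',\Gamma')$ is a system.

Define $\pi:K'\to K$ by $\pi(\omega)=\omega(e)$. By \eqref{e:induced}, $\pi$ is $\Gamma$-equivariant. By \eqref{e:edge},
$$f(\pi(\tau\omega))=f(\omega(\tau))=g(\omega(e))=g(\pi(\omega)).$$
It remains to show that $\pi$ is onto.

Consider the graph whose vertices are the cosets $\Gamma\gamma$, and which has, for each $\gamma\in\Gamma'$, one edge joining $\Gamma\gamma$ to $\Gamma\tau\gamma$. This graph is a tree. Indeed, it is the Bass--Serre tree of $\Gamma'$, viewed as the HNN extension of $\Gamma$ over the trivial subgroup \cite{Serre}. Enumerate its vertices as $v_0=\Gamma,v_1,v_2,\dots$, in such a way that each $v_n$ with $n\geq1$ is adjacent to exactly one earlier vertex. Choose $\gamma_n\in v_n$, with $\gamma_0=e$.

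The map $\omega\mapsto(\omega(\gamma_n))_{n\ge0}$ identifies the solutions of \eqref{e:induced} with arbitrary sequences $(k_n)$ in $K$. Condition \eqref{e:edge} imposes one equation for each edge. Thus it takes the form
\begin{equation}\label{e:tree}
\varphi_n(k_{m(n)})=\psi_n(k_n)\qquad(n\ge1).
\end{equation}
Here $v_{m(n)}$ is the earlier neighbor of $v_n$, and each of $\varphi_n,\psi_n$ is of the form $f\circ\sigma$ or $g\circ\sigma$, with $\sigma\in\Gamma$. In particular, these functions vanish at $o$ and attain the value $1$.

Let $L_0=K$. For $n\ge1$, let $L_n$ be the component of $(o,\dots,o)$ in
$$\big\{(k_0,\dots,k_n)\in L_{n-1}\times K:\ \varphi_n(k_{m(n)})=\psi_n(k_n)\big\}.$$
By Proposition \ref{p:climb}, the continuum $L_n$ projects onto $L_{n-1}$. The inverse limit $L$ of $(L_n)$ is therefore a continuum which projects onto $L_0=K$. It consists of solutions of \eqref{e:tree}, and it contains $o'$. Hence $L\subset K'$, and $\pi(K')=K$.
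\end{proof}

Our second lemma supplies a polar decomposition for a given complex function.

\begin{lemma}\label{l:polar}
Let $(K,o,\Gamma)$ be a system, and let $z:K\to\C$ be continuous, with $z(o)=0$. Then there are an extension $\pi:(K',o',\Gamma)\to(K,o,\Gamma)$ and a continuous function $u:K'\to\T$ such that $z\circ\pi=u\,|z\circ\pi|$.
\end{lemma}

\begin{proof}
Let
$$K'=\big\{(k,\zeta)\in K\times\T^\Gamma:\ z(\gamma k)=\zeta(\gamma)\,|z(\gamma k)|\text{ for all }\gamma\in\Gamma\big\}.$$
Put $\pi(k,\zeta)=k$ and $u(k,\zeta)=\zeta(e)$. The group $\Gamma$ acts on $K'$ by $\delta(k,\zeta)=(\delta k,\zeta(\,\cdot\,\delta))$. This action fixes the point $o'=(o,\mathbf 1)\in K'$, and $\pi$ is equivariant.

The space $K'$ is compact and metrizable. Each fiber of $\pi$ is a product of points and circles, so it is nonempty and connected. Since $\pi$ is a closed map onto a connected space, $K'$ is connected.
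\end{proof}

\section{Proof of Theorem \ref{t:main}: passing to the limit}\label{s:limit}

The implication $(2)\Rightarrow(1)$ follows from Lemma \ref{l:idempotent}. Now suppose that (1) holds, and that a countable group $\Gamma$ (possibly trivial) acts on $X$. Then
$$(K_1,o_1,\Gamma_1)=(\alpha X,\infty,\Gamma)$$
is a system. We shall construct successive extensions $(K_n,o_n,\Gamma_n)$. A function on $K_n$ will be regarded as a function on every later $K_m$, by composition with the bonding maps. These maps are onto, so norms are preserved.

Once $K_n$ has been defined, choose a countable dense subset $D_n$ of the unit sphere of $\{z\in C(K_n,\C):z(o_n)=0\}$, with $D_n\supset D_{n-1}$ if $n>1$. Fix an enumeration of $D_n\times D_n$. Fix also, in advance, a sequence $(n_m,i_m)_{m\geq1}$ which runs through all pairs of positive integers and satisfies $n_m\le m$.

To pass from $K_m$ to $K_{m+1}$, let $(z,w)$ be the $i_m$-th element of $D_{n_m}\times D_{n_m}$. Apply Lemma \ref{l:polar} to $z$, then to $w$, and then apply Lemma \ref{l:conjugate} to $|z|$ and $|w|$. We obtain an extension $(K_{m+1},o_{m+1},\Gamma_{m+1})$, continuous functions $u,v:K_{m+1}\to\T$, and an element $\tau\in\Gamma_{m+1}$ such that
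\begin{equation}\label{e:relations}
z=u|z|,\qquad w=v|w|,\qquad |z|\circ\tau=|w| .
\end{equation}
By equivariance, these relations persist in all later extensions.

Let $K$ be the inverse limit of $(K_n)$, and let $o=(o_n)\in K$. Then $K$ is a continuum which maps onto every $K_n$, and the group $\bigcup_n\Gamma_n$ acts on $K$, fixing $o$. The space $Y=K\setminus\{o\}$ is locally compact and Polish, and it has more than one point. The projection $K\to K_1=\alpha X$ is onto and sends $o$ to $\infty$. Hence it induces a $\Gamma$-equivariant embedding of $C_0(X,\C)$ into $C_0(Y,\C)$.

It remains to show that $Y$ is a Wood space. By the Stone--Weierstrass theorem, $\bigcup_nC(K_n,\C)$ is dense in $C(K,\C)$. Subtracting the value at $o$ and normalizing, we see that $D=\bigcup_nD_n$ is dense in the unit sphere of $C_0(Y,\C)$.

Any two elements $z,w\in D$ lie in a common $D_n$. They therefore satisfy \eqref{e:relations} for suitable $u$, $v$ and $\tau$. The operator
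$$Tx=v\cdot\big((\overline ux)\circ\tau\big)$$
is an isometry of $C_0(Y,\C)$, and $Tz=v\cdot(|z|\circ\tau)=v|w|=w$. Thus $D$ lies in a single orbit of the isometry group, and $C_0(Y,\C)$ is almost transitive. \qed

\section{Applications of Theorem \ref{t:main}}\label{s:applications}

To tell Wood spaces apart, we use spirals, following an idea of Waraszkiewicz \cite{War}. For $\theta\in\R$, let
$$S_\theta=\Big\{\Big(e^{it},e^{i\theta t},\frac1{1+t}\Big):t\ge0\Big\}\cup\big(\T^2\times\{0\}\big)\subset\T^2\times[0,1].$$
This is a continuum, consisting of a torus and a ray which winds towards it with slope $\theta$.

\begin{lemma}\label{l:spirals}
A continuum $K$ admits a continuous map onto $S_\theta$ for at most countably many $\theta$.
\end{lemma}

\begin{proof}
Let $(u,v,r):K\to S_\theta$ and $(u',v',r'):K\to S_{\theta'}$ be continuous surjections such that
$$\|u-u'\|_\infty<1,\qquad\|v-v'\|_\infty<1,\qquad\|r-r'\|_\infty<1 .$$
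Since $C(K,\T^2\times[0,1])$ is separable, it suffices to show that $\theta=\theta'$.

We can write $u'=ue^{i\xi}$ and $v'=ve^{i\eta}$, where $\xi,\eta:K\to(-2,2)$ are continuous. On $\{r>0\}$, put $t=1/r-1$, so that $u=e^{it}$ and $v=e^{i\theta t}$ there. Define $t'$ on $\{r'>0\}$ in the same way. On the set where both $r$ and $r'$ are positive, the continuous functions
$$h_1=t'-t-\xi,\qquad h_2=\theta't'-\theta t-\eta$$
take values in $2\pi\mathbb Z$. Pick $k_0\in K$ with $r(k_0)=1$. Then $t(k_0)=0$ and $r'(k_0)>0$. Let $c_j=h_j(k_0)$ for $j=1,2$.

Fix $M>0$, and put $M'=M+|c_1|+2$. The set
$$F=\Big\{k\in K:\ r(k)\ge\frac1{1+M},\ r'(k)\ge\frac1{1+M'}\Big\}$$
is closed and contains $k_0$. It is not all of $K$, because $r$ vanishes somewhere. Let $C$ be the component of $k_0$ in $F$. On $C$ we have $h_1=c_1$ and $h_2=c_2$. In particular, $t'=t+\xi+c_1<M'$ on $C$.

By boundary bumping, $C$ contains a point $k$ at which $t=M$ or $t'=M'$. The latter is impossible, so $t(k)=M$. The equation $h_2(k)=c_2$ now reads
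$$\theta'\big(M+\xi(k)+c_1\big)-\theta M=c_2+\eta(k).$$
Hence $|\theta'-\theta|\,M\le|\theta'|(2+|c_1|)+|c_2|+2$. The right hand side does not depend on $M$, so $\theta=\theta'$.
\end{proof}

The next proposition uses \eqref{e:positive} to lift maps through an inverse sequence of intervals, in the spirit of \cite{IS}.

\begin{proposition}\label{p:least}
Let $Y$ be a Polish Wood space. Let $L$ be the inverse limit of a sequence of continuous surjections $p_n:[0,1]\to[0,1]$ with $p_n(0)=0$. Then there is a continuous surjection $\alpha Y\to L$ which sends $\infty$ to $(0,0,\dots)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:idempotent}, $\alpha Y$ is connected. Hence every $f\in S^+(Y)$ maps $\alpha Y$ onto $[0,1]$, and $p_n\circ f\in S^+(Y)$. Write $p_{m,n}=p_m\circ\dots\circ p_{n-1}$ for $m\le n$, where $p_{n,n}$ is the identity. Choose $\delta_n>0$ so that
$$|s-s'|\le\delta_n\ \Longrightarrow\ |p_{m,n}(s)-p_{m,n}(s')|\le2^{-n}\quad\text{for all }m\le n.$$

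Start with any $f_1\in S^+(Y)$. Given $f_n$, use \eqref{e:positive} to find a homeomorphism $\phi$ of $Y$ with $\|p_n\circ f_n\circ\phi-f_n\|_\infty\le\delta_n$, and put $f_{n+1}=f_n\circ\phi$. Then
$$\|p_{m,n+1}\circ f_{n+1}-p_{m,n}\circ f_n\|_\infty\le2^{-n}\qquad(m\le n).$$
So $p_{m,n}\circ f_n$ converges uniformly, as $n\to\infty$, to some $g_m\in S^+(Y)$, and $g_m=p_m\circ g_{m+1}$. The image of $(g_m)_m:\alpha Y\to L$ is closed and projects onto every coordinate interval. It is therefore all of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:many}]
For a Polish Wood space $Y$, let $\Theta(Y)$ be the set of all $\theta$ such that $\alpha Y$ admits a continuous map onto $S_\theta$. This set depends only on the homeomorphism type of $Y$, and it is countable by Lemmas \ref{l:idempotent} and \ref{l:spirals}. An embedding of $C_0(X,\C)$ into $C_0(Y,\C)$ extends to the unitizations, and so yields a continuous surjection $\alpha Y\to\alpha X$.

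Let $X_\theta$ be $S_\theta$ with one point removed, so that $\alpha X_\theta=S_\theta$. By Theorem \ref{t:main}, there is a Polish Wood space $Y_\theta$ such that $C_0(X_\theta,\C)$ embeds into $C_0(Y_\theta,\C)$. In particular, $\theta\in\Theta(Y_\theta)$.

If $|\mathcal Y|<2^{\aleph_0}$, then some $\theta\in\R$ lies outside $\bigcup_{Y\in\mathcal Y}\Theta(Y)$. The space $Z=Y_\theta$ then has the property required in (2).

Part (1) follows from (2), since there are only $2^{\aleph_0}$ locally compact Polish spaces up to homeomorphism. The two formulations of (1) are equivalent by the Banach--Stone theorem.

Finally, the pseudo-arc is an inverse limit of the kind considered in Proposition \ref{p:least} (see \cite{Hen}), and it is homogeneous \cite{Bing}. This gives (3).
\end{proof}

\begin{corollary}
The complex space $C[0,1]$ has $2^{\aleph_0}$ pairwise non-isometric almost transitive renormings, each of which is isometric to a commutative $C^*$-algebra.
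\end{corollary}

\begin{proof}
If $Y$ is a Polish Wood space, then $C_0(Y,\C)$ is a hyperplane in $C(\alpha Y,\C)$. By Miljutin's theorem, the latter space is isomorphic to $C[0,1]$, which is isomorphic to its hyperplanes. Now apply Theorem \ref{t:many}(1).
\end{proof}

\section{Lattice renormings}\label{s:renormings}

In this section the scalars are real. Every lattice isomorphism $g$ of $C_0(X)$ has the form $gx=a_g\cdot(x\circ\phi_g)$, where $\phi_g$ is a homeomorphism, and $a_g$ is continuous and bounded above and away from $0$ \cite[Proposition 1.1]{OT}. We have
$$a_{gh}=a_g\cdot(a_h\circ\phi_g),\qquad \phi_{gh}=\phi_h\circ\phi_g .$$

It is shown in \cite[Section 6]{OT} that a bounded group of such maps preserves a weighted supremum norm. The weight may be discontinuous in general; it is continuous if the family $(a_g)$ is locally equicontinuous. We obtain continuity from almost transitivity instead, using the argument of Gottschalk and Hedlund \cite{GH}.

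\begin{proof}[Proof of Theorem \ref{t:rigid}]
Let $G$ be the group of lattice isometries of $\tri{\cdot}$. As this norm is equivalent to $\|\cdot\|_\infty$, there is a constant $C$ such that $C^{-1}\le a_g\le C$ for all $g\in G$. Put
$$w(t)=\sup_{g\in G}a_g(\phi_g^{-1}(t)).$$
Then $w$ is lower semicontinuous, $1\le w\le C$, and
$$\|wx\|_\infty=\sup_{g\in G}\|gx\|_\infty\qquad(x\in C_0(X)).$$
This formula defines a $G$-invariant equivalent lattice norm. The orbits of $G$ are dense in the positive part of the unit sphere of $\tri{\cdot}$, so the new norm is constant on that set. Thus $\tri{x}=c\|wx\|_\infty$ for some $c>0$. It remains to show that $w$ is continuous.

We first check that every orbit of $\{\phi_g:g\in G\}$ is dense in $X$. Let $t\in X$, and let $U\subset X$ be open and nonempty. Choose $x,y\ge0$ with $\tri x=\tri y=1$, such that $x(t)>0$ and $y$ vanishes outside $U$. Find $g\in G$ with $\|gx-y\|_\infty<x(t)/C$. At the point $s=\phi_g^{-1}(t)$ we have
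$$(gx)(s)=a_g(s)x(t)\ge x(t)/C .$$
Hence $y(s)>0$, and $s\in U$.

Next, for $g,h\in G$ and $t\in X$,
$$a_{gh}\big(\phi_{gh}^{-1}(\phi_h(t))\big)=a_g(\phi_g^{-1}(t))\,a_h(t).$$
Taking the supremum over $g$ gives $w\circ\phi_h=a_hw$. Since $\log a_h$ is continuous, $\log w$ has the same oscillation at $t$ as at $\phi_h(t)$.

For $\vr>0$, the set of points where this oscillation is at least $\vr$ is therefore closed and invariant. It is not all of $X$, because a bounded lower semicontinuous function on a Polish space has a point of continuity. As all orbits are dense, this set is empty. Hence $w$ is continuous.
\end{proof}

Multiplication by $w$ is a lattice isomorphism. Consequently, $C_0(X)$ has a positively almost transitive lattice renorming if and only if $X$ satisfies \eqref{e:positive}, and any such renorming is lattice isometric to the supremum norm.

\section{A noncommutative example}\label{s:noncomm}

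Denote by $\mathcal O_2$ the Cuntz algebra, by $\mathcal K$ the algebra of compact operators, and by $\widetilde A$ the unitization of $A$. Ideals are closed and two-sided.

R\o rdam \cite{Ror} constructed a separable nuclear $C^*$-algebra whose lattice of ideals is order isomorphic to $[0,1]$. Let $A$ be the tensor product of this algebra with $\mathcal O_2\otimes\mathcal K$. Then $A$ is separable, nuclear, stable and $\mathcal O_2$-stable, and it has the same ideal lattice. List its ideals in increasing order as $(I_t)_{0\le t\le1}$, so that $I_0=0$ and $I_1=A$.

We use three published results. The first two belong to Kirchberg's $\mathcal O_2$-stable classification, and are proved in \cite{Gabe}. The third holds for every stable $C^*$-algebra \cite{BRTTW}.
\begin{enumerate}
\item[(A)] Every order automorphism of the ideal lattice of $A$ is induced by a $*$-automorphism of $A$.
\item[(B)] Let $\Phi,\Psi:C_0((0,1],\C)\to A$ be $*$-homomorphisms. Suppose that $\Phi(J)$ and $\Psi(J)$ generate the same ideal of $A$, for every ideal $J$ of the domain. Then $\Phi$ and $\Psi$ are approximately unitarily equivalent, by unitaries in the multiplier algebra of $A$.
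\item[(C)] $A$ is contained in the closure of the set of invertible elements of $\widetilde A$.
\end{enumerate}

For a positive element $a\in A$ of norm one, put $n_a(t)=\|a+I_t\|$. This function is nonincreasing, with $n_a(0)=1$ and $n_a(1)=0$. It is continuous, because
$$I_t=\overline{\bigcup_{s<t}I_s}\quad(t>0),\qquad I_t=\bigcap_{s>t}I_s\quad(t<1).$$

\begin{lemma}\label{l:same}
Suppose $a,b\in A$ are positive, have norm one, and satisfy $n_a=n_b$. Then $a$ and $b$ are approximately unitarily equivalent.
\end{lemma}

\begin{proof}
For $s\ge t$, the element $a+I_s$ is a homomorphic image of $a+I_t$. Hence the spectrum of $a+I_t$, together with $0$, contains all the numbers $n_a(s)$ with $s\ge t$. It is therefore the interval $[0,n_a(t)]$. Thus, for $f\in C_0((0,1],\C)$, we have $f(a)\in I_t$ if and only if $f$ vanishes on $(0,n_a(t)]$. The same is true for $b$, so (B) applies to the maps $f\mapsto f(a)$ and $f\mapsto f(b)$.
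\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noncomm}]
Let $x,y\in A$ have norm one, and let $0<\vr<1$. Put $a=(x^*x)^{1/2}$ and $b=(y^*y)^{1/2}$. By (C) and the polar decomposition of invertible elements, there are unitaries $u,v\in\widetilde A$ with $\|x-ua\|<\vr$ and $\|y-vb\|<\vr$.

Let $\Lambda$ be the countable set of those $\lambda\in[0,1]$ for which $n_a^{-1}(\lambda)$ or $n_b^{-1}(\lambda)$ has more than one point. Choose a relatively open set $O\subset[0,1]$ which contains $\Lambda$ and has Lebesgue measure $|O|<\vr$. Define
$$\psi(s)=\frac{|[0,s]\setminus O|}{|[0,1]\setminus O|}.$$
This is a continuous nondecreasing surjection of $[0,1]$ onto itself, and $|\psi(s)-s|<\vr$ for all $s$. Moreover, $\psi$ is constant near each point of $\Lambda$.

The functions $n_{\psi(a)}=\psi\circ n_a$ and $n_{\psi(b)}=\psi\circ n_b$ are continuous nonincreasing surjections. For each of them, the level set over $\lambda$ is a nondegenerate interval precisely when $\psi^{-1}(\lambda)$ is one. Map each level set of the first function onto the corresponding level set of the second, by an increasing affine map. This defines an increasing bijection $h$ of $[0,1]$ with $n_{\psi(a)}=n_{\psi(b)}\circ h$.

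By (A), there is a $*$-automorphism $\beta$ of $A$ with $\beta(I_t)=I_{h(t)}$ for all $t$. Then
$$n_{\beta(\psi(a))}\circ h=n_{\psi(a)}=n_{\psi(b)}\circ h .$$
By Lemma \ref{l:same}, there is a unitary multiplier $w$ with $\|w\beta(\psi(a))w^*-\psi(b)\|<\vr$. The map $Tz=vw\,\beta(u^*z)\,w^*$ is an isometry of $A$, and
\begin{align*}
\|Tx-y\|\le{}&\|x-ua\|+\|a-\psi(a)\|+\|w\beta(\psi(a))w^*-\psi(b)\|\\
&+\|\psi(b)-b\|+\|vb-y\|<5\vr .\qedhere
\end{align*}
\end{proof}

A countable ultrapower of an almost transitive space is transitive \cite[Section 1]{CFR}. Hence there is also a nonseparable noncommutative $C^*$-algebra with a transitive norm.

\section{Questions for further research}

\begin{question}
Suppose $Y$ is a Polish Wood space, and $\alpha Y$ is tree-like, or embeds into the plane. Must $\alpha Y$ be the pseudo-arc? The construction of Section \ref{s:extensions} gives no control over either property.
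\end{question}

\begin{question}
Which Polish groups embed into the homeomorphism group of a Polish Wood space? By Theorem \ref{t:main}, applied to the shift on $[0,1]^\Gamma\setminus\{0\}$, every countable group $\Gamma$ acts faithfully on such a space. Can the full homeomorphism group of a Polish Wood space be countable?
\end{question}

\begin{question}
Is there a simple $C^*$-algebra, other than $\C$, with an almost transitive norm?
\end{question}

\end{document}
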